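\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\conv}{conv}
\newcommand{\one}{\mathbf{1}}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[twr]{Remark}

\begin{document}

\title{Short Proofs for the Banach-Mazur Distance between the Cube and the Cross-Polytope in Dimensions Three and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kobos and Varivoda proved that the Banach-Mazur distance between the cube and the cross-polytope is $\frac{9}{5}$ in $\mathbb{R}^3$, where they also found all optimal operators, and $2$ in $\mathbb{R}^4$. We give short, self-contained proofs of these results. In dimension three, one inequality for coordinates replaces the plane geometry and the limiting arguments. In dimension four, a parity count produces a single test vector, so that no sign patterns have to be classified.
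\end{abstract}

\footnotetext{
\textbf{Keywords} Banach-Mazur Distance, Cube, Cross-Polytope\\
\textbf{MSC Classification} 52A40, 52A21, 46B20}

\section{Introduction}

Let $K, L \subseteq \mathbb{R}^n$ be \textit{convex bodies}, that is, compact convex sets with interior points, and suppose that both are symmetric about the origin. Their \textit{Banach-Mazur distance} $d_{BM}(K,L)$ is the least $d \geq 1$ for which some invertible linear operator $T$ satisfies
$$\tfrac{1}{d}K \subseteq T(L) \subseteq K.$$
Allowing translations does not change this number, as one sees by passing to difference bodies. We are concerned with the cube $\mathcal{C}_n=[-1,1]^n$ and the cross-polytope $\mathcal{C}_n^*=\conv\{\pm e_1, \ldots, \pm e_n\}$, the unit balls of $\ell_\infty^n$ and $\ell_1^n$.

Much is known about the Banach-Mazur distance when the dimension is large; see the monograph \cite{tomczak} and the recent survey \cite{lassakszarek}. In particular, $d_{BM}(\mathcal{C}_n, \mathcal{C}_n^*)$ has order $\sqrt{n}$ \cite[Proposition 37.6]{tomczak}. Exact values are much scarcer. Xue \cite{xue} reported computations suggesting the values $\frac{9}{5}$ for $n=3$ and $2$ for $n=4$, together with operators attaining them. The matching lower bounds were proved by Kobos and Varivoda \cite{kv}, who also determined all optimal operators for $n=3$. Their projection technique was taken further by Grundbacher and Kobos \cite{gk}, and the complex version of the problem is studied in \cite{kvcomplex}. We know of no proof of the two real lower bounds other than that in \cite{kv}.

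The purpose of this note is to prove Theorems 2.2 and 3.1 of \cite{kv}, including the description of the optimal operators, by much shorter arguments. The proofs use no outside results. The planar construction in the last section of \cite{kv} is independent of these theorems and is not discussed here.

Section \ref{sect3d} treats dimension three. The key observation, due to \cite{kv}, is that in an optimal octahedron all coordinates of all vertices have absolute value at least $\frac{1}{3}$. There it is obtained by projecting onto suitable planes and applying a geometric lemma on parallelograms. We get it by adding two inequalities, in a form valid in every dimension (Lemma \ref{lemcoord}). As in \cite{kv}, we then look at an octant containing no vertex. One linear functional now gives both the distance and the equality case (Theorem \ref{twr3d}). It replaces the second projection argument and the two limiting arguments of \cite{kv}.

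Section \ref{sect4d} treats dimension four. The proof in \cite{kv} classifies the possible sign patterns of the matrix of $T$. Two patterns survive, and each is excluded with its own families of test vectors and a further division into cases. We keep two ideas from that proof: counting over the sixteen vertices of the cube, and deforming a vertex chosen by an extremal rule. What is new is to count separately over the even and the odd vertices, and to start from a vertex at which the support function of the cross-polytope is smallest. This gives one explicit test vector, whatever the sign pattern (Lemma \ref{lemeight}).

We write $\langle \cdot, \cdot \rangle$ for the standard scalar product, $\|x\|_1=\sum_i |x_i|$, and $\one=(1, \ldots, 1)$.

\section{Distance from the cube to the cross-polytope in dimension three}
\label{sect3d}

We begin by showing that a cross-polytope which approximates the cube well has no vertex near a coordinate hyperplane.

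\begin{lem}
\label{lemcoord}
Let $v_1, \ldots, v_n$ be a basis of $\mathbb{R}^n$, and suppose that $P=\conv\{\pm v_1, \ldots, \pm v_n\}$ satisfies $\frac{1}{d}\mathcal{C}_n \subseteq P \subseteq \mathcal{C}_n$. Then every coordinate $t$ of every vertex of $P$ satisfies
$$d(1+t^2) \geq 2.$$
\end{lem}

\begin{proof}
We may assume that $t$ is the $i$-th coordinate of $v_1$. Write $e_i=c_1v_1+\ldots+c_nv_n$ and put $s=|c_2|+\ldots+|c_n|$. Comparing $i$-th coordinates gives
$$s+tc_1 \geq 1.$$
The points $v_1+(1-t)e_i$ and $v_1-(1+t)e_i$ arise from $v_1$ by replacing $t$ with $1$ and with $-1$. They lie in $\mathcal{C}_n$, hence in $dP$. So for each of them the absolute values of the coefficients in the basis $v_1, \ldots, v_n$ add up to at most $d$. In particular,
$$d \geq 1+(1-t)(s+c_1) \quad \text{ and } \quad d \geq 1+(1+t)(s-c_1).$$
Multiplying the first inequality by $(1+t)^2$, the second by $(1-t)^2$, and adding, we obtain
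\[
2d(1+t^2) \geq 2(1+t^2)+2(1-t^2)(s+tc_1) \geq 4. \qedhere
\]
\end{proof}

For $d=\frac{9}{5}$ the lemma says that $|t| \geq \frac{1}{3}$. This bound alone determines the optimal octahedra.

\begin{twr}
\label{twr3d}
The distance $d_{BM}(\mathcal{C}_3, \mathcal{C}_3^*)$ equals $\frac{9}{5}$. The inclusions $\frac{5}{9}\mathcal{C}_3 \subseteq T(\mathcal{C}_3^*) \subseteq \mathcal{C}_3$ hold for exactly $192$ linear operators $T$, namely those whose matrices are obtained from
$$M=\begin{bmatrix}
\frac{1}{3} & -1 & -1\\
-1 & \frac{1}{3} & -1\\
-1 & -1 & \frac{1}{3}
\end{bmatrix}$$
by permuting rows and columns and changing their signs.
\end{twr}

\begin{proof}
Let $w_k=\one-\frac{4}{3}e_k$ for $k=1,2,3$, so that
$$P_0=M(\mathcal{C}_3^*)=\conv\{\pm w_1, \pm w_2, \pm w_3\} \subseteq \mathcal{C}_3.$$
Up to sign and the order of coordinates, the vertices of $\mathcal{C}_3$ are
$$(1,1,1)=\tfrac{3}{5}(w_1+w_2+w_3) \quad \text{ and } \quad (1,1,-1)=\tfrac{6}{5}w_3-\tfrac{3}{10}(w_1+w_2).$$
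In both expressions the absolute values of the coefficients add up to $\frac{9}{5}$. Hence $\frac{5}{9}\mathcal{C}_3 \subseteq P_0$. The listed operations on $M$ preserve both inclusions, because signed permutations are symmetries of $\mathcal{C}_3$ and of $\mathcal{C}_3^*$.

Conversely, suppose that $P=T(\mathcal{C}_3^*)$ satisfies $\frac{1}{d}\mathcal{C}_3 \subseteq P \subseteq \mathcal{C}_3$ with $d \leq \frac{9}{5}$. As $P$ has only six vertices, one of the eight open octants contains none of them. After changing the signs of some rows of $T$, we may assume that this is the positive octant. Then every vertex $v$ of $P$ has a non-positive coordinate, which is at most $-\frac{1}{3}$ by Lemma \ref{lemcoord}. Therefore
$$\langle v, \one \rangle \leq 1+1-\tfrac{1}{3}=\tfrac{5}{3},$$
with equality only if $v \in \{w_1, w_2, w_3\}$.

On the other hand, $P$ contains the point $\frac{1}{d}\one$, and $\langle \frac{1}{d}\one, \one \rangle=\frac{3}{d} \geq \frac{5}{3}$. It follows that $d=\frac{9}{5}$, and that $\frac{5}{9}\one$ is a convex combination of those $w_k$ which are vertices of $P$. Since $\frac{5}{9}\one$ is the centroid of the non-degenerate triangle $w_1w_2w_3$, all three points are needed. Thus $P=P_0$, and the columns of $T$ agree with those of $M$ up to order and signs.

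Finally, the vertices of $P_0$ miss exactly one pair of opposite octants. Sign changes of the coordinates therefore turn $P_0$ into exactly four octahedra. Each of them is the image of $\mathcal{C}_3^*$ under $2^3 \cdot 3!=48$ operators, which gives $192$ in all.
\end{proof}

\section{Distance from the cube to the cross-polytope in dimension four}
\label{sect4d}

Here the upper bound comes from a Hadamard matrix in the standard way (see \cite{xue}). For the lower bound we use nothing about the cross-polytope except that it has eight vertices.

\begin{lem}
\label{lemeight}
Let $A \subseteq \mathcal{C}_4$ be a non-empty set of at most eight points. Then there is a non-zero $x \in \mathbb{R}^4$ such that $\langle a, x \rangle \leq \frac{1}{2}\|x\|_1$ for all $a \in A$.
\end{lem}

\begin{proof}
For each vertex $u \in \{-1,1\}^4$ of the cube, choose a point $f(u) \in A$ whose scalar product with $u$ is largest. Let
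$$m=\min_u \, \langle f(u), u \rangle.$$
After changing the signs of some coordinates, we may assume that the minimum is attained at $u=\one$. If $m \leq 2$, we take $x=\one$. Suppose then that $m>2$.

Divide the vertices of the cube into eight even and eight odd ones, according to the number of negative coordinates. Distinct vertices $u, w$ of the same parity differ in at least two coordinates, so $\langle f(w), u+w \rangle \leq \|u+w\|_1 \leq 4$. Since $\langle f(w), w \rangle \geq m$, this gives
\begin{equation}
\label{eqparity}
\langle f(w), u \rangle \leq 4-m.
\end{equation}
As $4-m<m \leq \langle f(u), u \rangle$, we have $f(w) \neq f(u)$. Thus $f$ is injective on each parity class, and so it maps each class \emph{onto} $A$.

Let $a=f(\one)$, so that $\langle a, \one \rangle=m$. We use each parity class once.
\begin{itemize}
\item Every $b \in A \setminus \{a\}$ equals $f(w)$ for some even $w \neq \one$. Hence $\langle b, \one \rangle \leq 4-m$ by \eqref{eqparity}.
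\item The point $a$ equals $f(w)$ for some odd $w$. Then $\langle a, w \rangle \geq m=\langle a, \one \rangle$ with $w \neq \one$, so some coordinate $a_j$ is non-positive.
\end{itemize}
Now put
$$x=\one+(2m-4)e_j.$$
Then $\|x\|_1=2m$, and for every $b \in A \setminus \{a\}$ we have
\[
\langle a, x \rangle=m+(2m-4)a_j \leq m, \qquad \langle b, x \rangle \leq (4-m)+(2m-4)=m. \qedhere
\]
\end{proof}

\begin{twr}
\label{twr4d}
The distance $d_{BM}(\mathcal{C}_4, \mathcal{C}_4^*)$ equals $2$.
\end{twr}

\begin{proof}
The four vertices $h_k=\one-2e_k$ of $\mathcal{C}_4$ are pairwise orthogonal and have Euclidean length $2$. If $y=\sum_k c_kh_k$ lies in $\mathcal{C}_4$, then $4\sum_k c_k^2=\langle y, y \rangle \leq 4$, so $\sum_k |c_k| \leq 2$ by the Cauchy-Schwarz inequality. Hence
$$\tfrac{1}{2}\mathcal{C}_4 \subseteq \conv\{\pm h_1, \ldots, \pm h_4\} \subseteq \mathcal{C}_4,$$
and the distance is at most $2$.

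Conversely, suppose that $P=T(\mathcal{C}_4^*)$ satisfies $\frac{1}{d}\mathcal{C}_4 \subseteq P \subseteq \mathcal{C}_4$. Lemma \ref{lemeight}, applied to the vertices of $P$, gives $x \neq 0$ such that
$$\tfrac{1}{d}\|x\|_1=\max_{y \in \frac{1}{d}\mathcal{C}_4} \langle y, x \rangle \leq \max_{y \in P} \, \langle y, x \rangle \leq \tfrac{1}{2}\|x\|_1.$$
Therefore $d \geq 2$.
\end{proof}

\begin{remark}
The same proof shows that $\frac{1}{d}\mathcal{C}_4 \subseteq P \subseteq \mathcal{C}_4$ forces $d \geq 2$ for every polytope $P$ with at most eight vertices, symmetric or not.

The vector $x$ in Lemma \ref{lemeight} cannot always be taken to be a vertex of the cube. For the set
$$A=\{\pm(1,1,1,0),\ \pm(1,-1,0,1),\ \pm(1,0,-1,-1),\ \pm(0,1,-1,1)\},$$
which comes from one of the optimal matrices listed in \cite{kv}, we have $m=3$, and the proof produces $x=(1,1,1,3)$.
\end{remark}

\end{document}
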